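\documentclass[12pt]{amsart}
\usepackage{amssymb,a4}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Result}[Thm]{Result}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{qn}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\SF}{\mathcal{SF}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Covers for acts]{Covers for acts, equations in monoids and weakly compact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the monoids $S$ over which every act has a strongly flat cover, and those over which every act has a Condition (P) cover. Covers are taken in the sense of Enochs.

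The first characterisation answers a question of Bailey and Renshaw. Every $S$-act has a strongly flat cover if and only if the indecomposable strongly flat $S$-acts are of bounded cardinality, if and only if every solution in $S$ of the coface identities is degenerate in a specified sense. The second involves large cardinals. Every $S$-act has a Condition (P) cover if and only if either the indecomposable $S$-acts with Condition (P) are of bounded cardinality, or there is a proper class of weakly compact cardinals. We exhibit a countable commutative monoid over which strongly flat covers can fail to exist, and over which the existence of all Condition (P) covers is equivalent to this large cardinal axiom.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Our subject is the existence of covers for acts over a monoid, and the way in which it is governed by equations. Let $S$ be a monoid. By an {\em $S$-act} we mean a non-empty set $A$ on which $S$ acts on the right, so that $a1=a$ and $(as)t=a(st)$. We are interested in two conditions on $A$.
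\begin{enumerate}
\item[(P)] If $as=a't$, then $a=cu$, $a'=cv$ and $us=vt$ for some $c\in A$ and $u,v\in S$.
\item[(E)] If $as=at$, then $a=cu$ and $us=ut$ for some $c\in A$ and $u\in S$.
\end{enumerate}
An act satisfying both is {\em strongly flat}. Stenstr\"om \cite{stenstrom} showed that these acts are exactly the direct limits of finitely generated free acts, in parallel with Lazard's theorem for flat modules. We write $\SF$ for the class of strongly flat $S$-acts and $\CP$ for the class of those satisfying (P).

Let $\X$ be a class of $S$-acts. An {\em $\X$-precover} of an $S$-act $X$ is an $S$-morphism $g:B\to X$ with $B\in\X$, such that every $S$-morphism $f:A\to X$ with $A\in\X$ has the form $f=gh$ for some $S$-morphism $h:A\to B$. It is an {\em $\X$-cover} if, further, every endomorphism $h$ of $B$ with $gh=g$ is an automorphism.

Bican, El Bashir and Enochs \cite{bee} proved that every module over every ring has a flat cover. Bailey and Renshaw \cite{br1,br2} developed the corresponding theory for acts. For classes such as $\SF$ and $\CP$ they showed that covers exist whenever the class is {\em bounded}, that is, whenever some cardinal bounds the sizes of its indecomposable members. This happens, for instance, if $S$ is right cancellative. In the other direction, Kruml \cite{kruml} found a monoid over which some act has no $\SF$-cover (see also \cite{br3}). We are led to the following.

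\begin{qn}\label{qn:main} For which monoids $S$ does every $S$-act have
\begin{enumerate}
\item an $\SF$-cover?
\item a $\CP$-cover?
\end{enumerate}
\end{qn}

Part (1) was asked by Bailey and Renshaw \cite{br3}. It is taken up, and left open, by Cox \cite{cox}. He proves that $\SF$ is bounded precisely when the class of inclusions $A\to A\sqcup F$ with $F\in\SF$ is cofibrantly generated, a property that on its face is stronger than the existence of covers. The main covering theorem of \cite{cox} concerns the larger class of flat acts, which we do not discuss. For (2), we know of no earlier example, even a consistent one, of an act without a $\CP$-cover.

We answer both parts. Our method has some resemblance to the one by which Dandan and Gould \cite{dg} characterise right coherent monoids. They isolate the {\em frame} of a set of equations, which is the part that involves only $S$. They solve finite sets of equations one after another to form a tower, and they test a hypothesis about all acts on a canonically constructed act, so as to bring it down to a condition on $S$. They also pass from one variable to several by recording, as conditions on a single variable, what is needed to solve for the others. We use towers and a canonical test act for (1), and an infinitary elimination of variables for (2).

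Section~\ref{sec:pre} collects the results that we quote. In Section~\ref{sec:eq} we build towers of solutions inside strongly flat acts. A sufficiently large tower produces elements $d^n_i\in S$, for $n\geq 1$ and $0\leq i\leq n$, satisfying the {\em coface identities}
\begin{equation}\label{eq:coface}
d^{n+1}_jd^n_i=d^{n+1}_id^n_{j-1}\qquad (0\leq i<j\leq n+1).
\end{equation}
For any such family we put
\begin{equation}\label{eq:vertex}
v^n_i=(d^n_nd^{n-1}_{n-1}\cdots d^{i+1}_{i+1})(d^i_0d^{i-1}_0\cdots d^1_0)\qquad(0\leq i\leq n),
\end{equation}
an empty product being $1$. Question~\ref{qn:main}(1) is settled in Section~\ref{sec:sf}.

\begin{Result} (cf. Theorem~\ref{thm:sf}). Every $S$-act has an $\SF$-cover if and only if $\SF$ is bounded, if and only if every solution of \eqref{eq:coface} in $S$ satisfies $v^n_i=v^n_j$ for some $i<j\leq n$.
\end{Result}

Sections~\ref{sec:suff} and \ref{sec:nec} deal with Question~\ref{qn:main}(2), whose answer is of a different kind.

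\begin{Result} (cf. Theorem~\ref{thm:cp}). Every $S$-act has a $\CP$-cover if and only if either $\CP$ is bounded or there is a proper class of weakly compact cardinals.
\end{Result}

Section~\ref{sec:ex} is devoted to examples. They show that the cardinal bound in Theorem~\ref{thm:sf} is best possible, that $\SF$ may be bounded when $\CP$ is not, and that commutativity does not guarantee covers.

\begin{Result} (cf. Theorem~\ref{thm:comm} and Corollary~\ref{cor:indep}). There is a countable commutative monoid $U$ such that some $U$-act has no $\SF$-cover, and such that all $U$-acts have $\CP$-covers if and only if there is a proper class of weakly compact cardinals.
\end{Result}

Background on acts may be found in \cite{kkm}, and on set theory in \cite{jech,kanamori}.

\section{Preliminaries}\label{sec:pre}

We work in ZFC and write maps on the left of their arguments.

\subsection{Acts and covers}
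An act is {\em indecomposable} if it is not the disjoint union of two subacts. Every act is the disjoint union of its indecomposable components, and it satisfies (P), or (E), exactly when each component does. An $S$-morphism carries an indecomposable act into a single component. Direct limits are always taken over directed sets.

\begin{Thm}\label{thm:br} \cite{stenstrom,br1} Let $\X$ be $\SF$ or $\CP$. Then
\begin{enumerate}
\item $\X$ contains $S$ and is closed under direct limits;
\item an $S$-act that has an $\X$-precover has an $\X$-cover;
\item if $\X$ is bounded, then every $S$-act has an $\X$-cover.
\end{enumerate}
\end{Thm}

For (2) and (3) see \cite[Theorem 4.11 and Corollary 4.14]{br1}. The next fact is also well known.

\begin{Lem}\label{lem:cyclic} Let $A\in\CP$ be indecomposable. Then every finite subset of $A$ is contained in $aS$ for some $a\in A$.
\end{Lem}
\begin{proof} Write $b\sim b'$ if $b,b'\in aS$ for some $a\in A$. By (P), if $aS$ and $a'S$ meet, then both lie in some $cS$. Thus $\sim$ is an equivalence relation. Its classes are subacts, so there is only one class. This deals with two elements, and induction gives the rest.
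\end{proof}

\subsection{Partitions and weak compactness}
As usual, $V_\alpha$ is the set of all sets of rank less than $\alpha$. The cardinals $\beth_\alpha$ are given by $\beth_0=\aleph_0$ and $\beth_{\alpha+1}=2^{\beth_\alpha}$, with suprema at limits; thus $|V_{\omega+\alpha}|=\beth_\alpha$. We write $[H]^n$ for the set of $n$-element subsets of $H$. We need the Erd\H{o}s--Rado theorem in the following form.

\begin{Thm}\label{thm:er} \cite[Section 7]{kanamori} Let $n\geq 0$ and $|H|>\beth_{\alpha+n}$. Any colouring of $[H]^{n+1}$ with at most $\beth_\alpha$ colours is constant on $[H']^{n+1}$ for some $H'\subseteq H$ with $|H'|>\beth_\alpha$.
\end{Thm}

The following way of iterating this theorem is due to Morley \cite{morley}.

\begin{Lem}\label{lem:morley} Let $\mu$ be an infinite cardinal and let $\lambda=\beth_{\mu^+}$. For each $n\geq 0$ let $c_n$ be a colouring of $[\lambda]^{n+1}$ with at most $\mu$ colours. There are colours $\gamma_0,\gamma_1,\hdots$ and infinite sets $H_0,H_1,\hdots\subseteq\lambda$ such that $c_m$ has constant value $\gamma_m$ on $[H_n]^{m+1}$ whenever $m\leq n$.
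\end{Lem}
\begin{proof} Call $(\gamma_0,\hdots,\gamma_{n-1})$ {\em persistent} if for every $\alpha<\mu^+$ there is $H\subseteq\lambda$ with $|H|\geq\beth_\alpha$ such that $c_m$ has constant value $\gamma_m$ on $[H]^{m+1}$ for each $m<n$. The empty sequence is persistent, so it is enough to extend any persistent sequence by one term.

Let $\mu\leq\alpha<\mu^+$ and choose such a set $H$ of size at least $\beth_{\alpha+n+1}$. By Theorem~\ref{thm:er}, $H$ has a subset of size at least $\beth_\alpha$ on which $c_n$ has a constant value $\gamma(\alpha)$. As $\mu^+$ is regular, some colour equals $\gamma(\alpha)$ for unboundedly many $\alpha<\mu^+$. Take this colour as $\gamma_n$.
\end{proof}

A cardinal $\kappa$ is {\em inaccessible} if it is uncountable and regular and $2^\nu<\kappa$ for all $\nu<\kappa$. The logic $L_{\kappa\omega}$ extends first order logic by allowing conjunctions and disjunctions of fewer than $\kappa$ formulae.

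\begin{Thm}\label{thm:wc} \cite[Chapters 9 and 17]{jech} The following are equivalent for an inaccessible cardinal $\kappa$:
\begin{enumerate}
\item every tree of height $\kappa$ whose levels have size less than $\kappa$ has a chain meeting every level;
\item a set of at most $\kappa$ sentences of $L_{\kappa\omega}$ has a model provided that each of its subsets of size less than $\kappa$ has a model.
\end{enumerate}
\end{Thm}

An inaccessible cardinal with these properties is {\em weakly compact}.

\section{Equations over strongly flat acts}\label{sec:eq}

In this section we translate the existence of large indecomposable strongly flat acts into a statement about elements of $S$.

We need only equations without constants. For these, a frame in the sense of \cite{dg} is a set $\mathcal{F}$ of pairs $(xs,yt)$, where $x,y$ belong to a set $Y$ of variables and $s,t\in S$. A {\em solution} of $\mathcal{F}$ in an act $A$ is a family $(a_x)_{x\in Y}$ in $A$ with $a_xs=a_yt$ for all $(xs,yt)\in\mathcal{F}$. Our first lemma is a form of Stenstr\"om's criterion \cite{stenstrom}.

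\begin{Lem}\label{lem:lift} Let $A\in\SF$ be indecomposable, let $Y$ and $\mathcal{F}$ be finite, and let $(a_x)_{x\in Y}$ be a solution of $\mathcal{F}$ in $A$. There exist $a\in A$ and a solution $(u_x)_{x\in Y}$ of $\mathcal{F}$ in $S$ such that $a_x=au_x$ for all $x\in Y$.
\end{Lem}
\begin{proof} By Lemma~\ref{lem:cyclic} we may write $a_x=au_x$ for all $x$. If $(xs,yt)\in\mathcal{F}$, then $au_xs=au_yt$, so (E) gives $a=cw$ with $wu_xs=wu_yt$. Replace $a$ by $c$ and each $u_z$ by $wu_z$. The chosen equation now holds in $S$, as do those that held before. Repeat for each member of $\mathcal{F}$.
\end{proof}

We now form a tower in which the solutions found at one stage supply the frames for the next.

\begin{Prop}\label{prop:tower} Let $A\in\SF$ be indecomposable and let $(a_p)_{p\in I}$ be a family in $A$. There are elements $a_F\in A$ and $s_{F,G}\in S$, for finite non-empty sets $G\subseteq F\subseteq I$, such that
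\[a_{\{p\}}=a_p,\qquad s_{F,F}=1,\qquad a_Fs_{F,G}=a_G,\qquad s_{F,G}s_{G,H}=s_{F,H}\]
whenever $\emptyset\neq H\subseteq G\subseteq F$.
\end{Prop}
\begin{proof} We use induction on $|F|$, there being no choice when $|F|=1$. If $|F|>1$, take a variable $x_G$ for each non-empty proper subset $G$ of $F$. The elements $a_G$ already chosen are a solution of the finite frame
\[\{(x_Gs_{G,H},\,x_H):\emptyset\neq H\subseteq G\subsetneq F\}.\]
Let $a_F\in A$ and $(s_{F,G})_G$ be the element and the solution in $S$ given by Lemma~\ref{lem:lift}, and put $s_{F,F}=1$.
\end{proof}

The towers that matter are those in which $I$ is a chain and $s_{F,G}$ depends only on the position of $G$ in $F$. Let $\Delta$ be the category whose objects are the chains $[n]=\{0,\hdots,n\}$, for $n\geq 0$, and whose morphisms are the strictly increasing maps.

\begin{Def}\label{def:system} A {\em coface system} in $S$ is a map $\sigma$ from the morphisms of $\Delta$ to $S$ that sends identities to $1$ and satisfies $\sigma(fg)=\sigma(f)\sigma(g)$ whenever $fg$ is defined. Its {\em vertex} $v^n_i$ is the value of $\sigma$ on the map $[0]\to[n]$ with image $\{i\}$. The system is {\em proper} if $v^n_0,\hdots,v^n_n$ are distinct for every $n$.
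\end{Def}

Let $\delta^n_i:[n-1]\to[n]$ be the morphism whose image omits $i$. These maps generate $\Delta$, and the identities \eqref{eq:coface} are defining relations \cite[VII.5]{maclane}. On putting $d^n_i=\sigma(\delta^n_i)$, coface systems therefore correspond exactly to solutions of \eqref{eq:coface} in $S$, and the vertices are given by \eqref{eq:vertex}.

If $F=\{p_0<\cdots<p_n\}$ is a finite chain and $f:[m]\to[n]$ is in $\Delta$, we put $F_f=\{p_{f(0)},\hdots,p_{f(m)}\}$. Each non-empty $G\subseteq F$ is $F_f$ for a unique $f$, and for a coface system $\sigma$ we then write $\sigma_{F,G}=\sigma(f)$. Note that $(F_f)_g=F_{fg}$, so that $\sigma_{F,G}\sigma_{G,H}=\sigma_{F,H}$.

\begin{Prop}\label{prop:down} Let $\mu=|S|+\aleph_0$. If some indecomposable $A\in\SF$ has cardinality at least $\beth_{\mu^+}$, then $S$ has a proper coface system.
\end{Prop}
\begin{proof} Let $\lambda=\beth_{\mu^+}$ and apply Proposition~\ref{prop:tower} to distinct elements $a_p\in A$, for $p<\lambda$. Colour $F\in[\lambda]^{n+1}$ by the function $f\mapsto s_{F,F_f}$, where $f$ runs over the finitely many morphisms of $\Delta$ with codomain $[n]$. There are at most $\mu$ colours. Take $\gamma_n$ and $H_n$ as in Lemma~\ref{lem:morley}, and define $\sigma(f)=\gamma_n(f)$ when $f$ has codomain $[n]$.

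Let $g:[l]\to[m]$ and $f:[m]\to[n]$, and choose $F=\{p_0<\cdots<p_n\}\subseteq H_n$. Then $F$ has colour $\gamma_n$ and $F_f$ has colour $\gamma_m$, whence
\[\sigma(f)\sigma(g)=s_{F,F_f}\,s_{F_f,F_{fg}}=s_{F,F_{fg}}=\sigma(fg).\]
Also $\sigma(\id_{[n]})=s_{F,F}=1$. Finally $a_Fv^n_i=a_{p_i}$, so $v^n_0,\hdots,v^n_n$ are distinct.
\end{proof}

For the converse we use a direct limit over finite subsets of a chain, as in Kruml's example \cite{kruml,br3}.

\begin{Prop}\label{prop:up} If $S$ has a proper coface system, then $\SF$ is unbounded.
\end{Prop}
\begin{proof} Let $\sigma$ be proper and let $\lambda$ be an infinite cardinal. Take a copy $S_F$ of the act $S$ for each finite non-empty $F\subseteq\lambda$. For $G\subseteq F$, map $S_G$ to $S_F$ by $u\mapsto\sigma_{F,G}u$. This is a direct system, and its limit $A$ is strongly flat by Theorem~\ref{thm:br}. Being a directed union of monogenic subacts, $A$ is indecomposable.

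Let $a_p\in A$ be the image of $1\in S_{\{p\}}$. If $a_p=a_q$, then $\sigma_{F,\{p\}}=\sigma_{F,\{q\}}$ for some $F$ containing $p$ and $q$, and properness gives $p=q$. Hence $|A|\geq\lambda$.
\end{proof}

\section{A characterisation of monoids with strongly flat covers}\label{sec:sf}

We now test the existence of covers on one canonical act. Let $\Con(S)$ be the set of right congruences on $S$, made into an $S$-act by
\[\rho\cdot s=\{(u,v):(su,sv)\in\rho\}.\]
This act is known in topos theory as a local state classifier \cite{hora}. For an element $a$ of an $S$-act $A$, the annihilator
\[\mathbf{r}(a)=\{(u,v)\in S\times S:au=av\}\]
lists the equations in one variable, without constants, that $a$ satisfies. Since $\mathbf{r}(as)=\mathbf{r}(a)\cdot s$, we have an $S$-morphism $\mathbf{r}:A\to\Con(S)$.

\begin{Lem}\label{lem:embed} If $g:B\to\Con(S)$ is an $\SF$-precover, then every indecomposable $A\in\SF$ embeds in $B$.
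\end{Lem}
\begin{proof} We first show that $\mathbf{r}(b)\subseteq g(b)$ for all $b\in B$. If $bu=bv$, then (E) gives $b=cw$ with $wu=wv$. As $g(c)$ is reflexive, we have $(u,v)\in g(c)\cdot w=g(b)$.

Now choose $h:A\to B$ with $gh=\mathbf{r}$. By Lemma~\ref{lem:cyclic}, any two elements of $A$ can be written as $au$ and $av$. If $h(au)=h(av)$, then
\[(u,v)\in\mathbf{r}(h(a))\subseteq g(h(a))=\mathbf{r}(a),\]
so that $au=av$. Thus $h$ is injective.
\end{proof}

\begin{Thm}\label{thm:sf} Let $S$ be a monoid and let $\mu=|S|+\aleph_0$. The following are equivalent:
\begin{enumerate}
\item every $S$-act has an $\SF$-cover;
\item $\Con(S)$ has an $\SF$-precover;
\item $\SF$ is bounded;
\item $S$ has no proper coface system;
\item every indecomposable strongly flat $S$-act has cardinality less than $\beth_{\mu^+}$.
\end{enumerate}
\end{Thm}
\begin{proof} Certainly (1) implies (2). Lemma~\ref{lem:embed} shows that (2) implies (3), Proposition~\ref{prop:up} that (3) implies (4), and Proposition~\ref{prop:down} that (4) implies (5). Theorem~\ref{thm:br}(3) takes us from (5) to (1).
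\end{proof}

By the result of Cox quoted in Section~\ref{sec:intro}, these conditions are also equivalent to cofibrant generation of the inclusions $A\to A\sqcup F$ with $F\in\SF$. Condition (4) has further consequences that are not apparent from (1).

\begin{Cor}\label{cor:closure} The class of monoids over which every act has an $\SF$-cover is closed under submonoids and finite direct products. It contains every monoid of $r\times r$ matrices over a field.
\end{Cor}
\begin{proof} Condition (4) clearly passes to submonoids.

Suppose that $S$ and $T$ satisfy (4). A coface system in $S\times T$ is a pair $(\sigma,\tau)$ of systems, neither of them proper. If $v^n_i=v^n_j$ in $\sigma$, where $i<j$, choose $F=\{p_0<\cdots<p_n\}\subseteq\mathbb{Q}$ with $p_i=0$ and $p_j=1$. Then $\sigma_{F,\{0\}}=\sigma_{F,\{1\}}$, and this remains true when $F$ is enlarged. Choose $F'$ in the same way for $\tau$. The set $F\cup F'$ shows that $(\sigma,\tau)$ is not proper.

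Finally, suppose that $\sigma$ is a proper system of $r\times r$ matrices over a field $k$. Form the direct limit in Proposition~\ref{prop:up} with the column space $k^r$ in place of $S$. We obtain a vector space $W$ of dimension at most $r$, together with $\lambda$ distinct linear maps $k^r\to W$. This is impossible if $\lambda>|k|+\aleph_0$.
\end{proof}

\section{Condition (P) covers from weak compactness}\label{sec:suff}

The proof of Lemma~\ref{lem:embed} depends on (E). If only (P) is required, we may hope to obtain a precover by identifying elements that satisfy the same conditions in one variable. We must then be able to combine two such sets of conditions along an equation $ys=zt$. In \cite[Section 4]{dg} variables are eliminated by means of right coherency. Here we use infinitary formulae and weak compactness.

\begin{Thm}\label{thm:suff} Let $X$ be an $S$-act. If there is a weakly compact cardinal $\kappa>|S|+|X|$, then $X$ has a $\CP$-cover.
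\end{Thm}
\begin{proof} Take the language with a unary function symbol for each $s\in S$ and a unary predicate $P_x$ for each $x\in X$. A pair $(A,f)$, with $A\in\CP$ and $f:A\to X$ an $S$-morphism, is a structure for this language in which $P_x$ denotes $f^{-1}(x)$. These structures are the models of a single sentence $\theta$ of $L_{\kappa\omega}$. It states the axioms for an act, that the $P_x$ partition the universe, that $P_x(y)$ implies $P_{xs}(ys)$, and that for all $s,t\in S$
\[\forall y\,\forall z\,\Big(ys=zt\ \rightarrow\bigvee_{us=vt}\exists w\,(y=wu\wedge z=wv)\Big).\]

We use countably many variables, so that, as $\kappa$ is inaccessible, there are $\kappa$ formulae. For an element $a$ of a model $(A,f)$ of $\theta$, let $\tp(a)$ be the set of formulae $\varphi(y)$ of $L_{\kappa\omega}$ that hold of $a$. Let $B$ be the set of all such $\tp(a)$, from all models of $\theta$. For $p\in B$ and $s\in S$ put
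\[ps=\{\varphi(y):\varphi(ys)\in p\}.\]
Then $\tp(a)s=\tp(as)$, so $B$ is an $S$-act. Define $g:B\to X$ by letting $g(p)$ be the unique $x$ with $P_x(y)\in p$. This is an $S$-morphism, and for every model $(A,f)$ the $S$-morphism $\tp:A\to B$ satisfies $g\circ\tp=f$. By Theorem~\ref{thm:br}(2), it remains only to show that $B$ satisfies (P).

Let $ps=qt$ in $B$, where $p=\tp(a)$ with $a$ in the model $(A,f)$. Regarding $y$ and $z$ as new constants, consider
\[\Gamma=\{\theta,\ ys=zt\}\cup p(y)\cup q(z).\]
Let $q_0\subseteq q$ have size less than $\kappa$. The formula
\[\exists z\,\Big(zt=y\wedge\bigwedge_{\varphi\in q_0}\varphi(z)\Big)\]
belongs to $qt=ps$, and so holds of $as$. Hence $\{\theta,\,ys=zt\}\cup p(y)\cup q_0(z)$ can be satisfied in $(A,f)$, with $y=a$. By Theorem~\ref{thm:wc}, $\Gamma$ has a model.

We thus have elements $a_1,a_2$ of one model of $\theta$ with $\tp(a_1)=p$, $\tp(a_2)=q$ and $a_1s=a_2t$. In that model $a_1=cu$ and $a_2=cv$, where $us=vt$. Then $p=\tp(c)u$ and $q=\tp(c)v$, as required.
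\end{proof}

\section{Weak compactness from Condition (P) covers}\label{sec:nec}

We now show that the large cardinals of Theorem~\ref{thm:suff} are needed for every monoid to which Theorem~\ref{thm:br}(3) does not apply.

\begin{Thm}\label{thm:cp} For a monoid $S$, the following are equivalent:
\begin{enumerate}
\item every $S$-act has a $\CP$-cover;
\item $\CP$ is bounded, or there is a proper class of weakly compact cardinals.
\end{enumerate}
\end{Thm}

Theorems~\ref{thm:br}(3) and \ref{thm:suff} show that (2) implies (1). For the rest of this section we assume that (1) holds and that $\CP$ is unbounded. We fix an infinite ordinal $\eta$, and find a weakly compact cardinal greater than $\eta$.

Once more we test the hypothesis on a canonical act. Its elements are complete descriptions of tuples of sets, and (P) will serve as an amalgamation property for these descriptions. The last step is modelled on Keisler's characterisation of weak compactness by extensions of $V_\kappa$ (see \cite[Section 4]{kanamori}).

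\subsection{The test act}
Start with the first order language consisting of $\in$ and a constant $c_m$ for each $m\in V_{\eta+1}$. Enlarge it, in the usual $\omega$ steps, to a language $L$ having a Skolem function symbol for every formula. A {\em standard structure} is an expansion to $L$ of some $(V_\lambda,\in)$, where $\lambda>\eta$ is a limit ordinal, in which $c_m$ denotes $m$ and the function symbols denote Skolem functions. Every such $V_\lambda$ has an expansion of this kind.

Let $X$ be the set of those complete first order $L$-types in the variables $(y_s)_{s\in S}$ that are realised in standard structures. We make $X$ into an $S$-act by the rule
\[\varphi(y_{s_1},\hdots,y_{s_k})\in pu\iff\varphi(y_{us_1},\hdots,y_{us_k})\in p.\]
Thus if $(m_s)_{s\in S}$ has type $p$, then $(m_{us})_{s\in S}$ has type $pu$.

Let $g:B\to X$ be a $\CP$-precover. Choose a limit ordinal $\lambda>\eta$ such that $|V_\alpha|>|B|$ for some $\alpha<\lambda$, and a standard structure $M$ on $V_\lambda$. As $\CP$ is unbounded, there is an indecomposable $A\in\CP$ with a surjective map $\pi:A\to V_\lambda$. Let $f(a)$ be the type in $M$ of $(\pi(as))_{s\in S}$. Then $f:A\to X$ is an $S$-morphism, so $f=gh$ for some $S$-morphism $h:A\to B$.

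We make no further use of the precover property. We may therefore replace $B$ by the component containing $h(A)$, and assume that $B\in\CP$ is indecomposable.

For each $m\in V_\lambda$ fix $a_m\in A$ with $\pi(a_m)=m$. We say that $s\in S$ {\em names $m$ in} $b\in B$ if $bs=h(a_m)$. We write $b\models\varphi(s_1,\hdots,s_k)$ if $\varphi(y_{s_1},\hdots,y_{s_k})\in g(b)$, and we use bars for finite tuples. If $b=cu$, then $b\models\varphi(\bar s)$ exactly when $c\models\varphi(u\bar s)$, and $s$ names $m$ in $b$ exactly when $us$ names $m$ in $c$.

\begin{Lem}\label{lem:name} Let $b\in B$ and $m_1,\hdots,m_k\in V_\lambda$. There are $c\in B$ and $u,t_1,\hdots,t_k\in S$ such that $b=cu$, each $t_i$ names $m_i$ in $c$, and for all $L$-formulae $\varphi$,
\[c\models\varphi(\bar t)\iff M\models\varphi(\bar m).\]
If $s$ names $m_1$ in $b$, we may arrange that $t_1=us$.
\end{Lem}
\begin{proof} By Lemma~\ref{lem:cyclic} we can write $a_{m_i}=ar_i$ for a single $a\in A$. Then $r_i$ names $m_i$ in $h(a)$. Since $gh=f$, we have $h(a)\models\varphi(\bar r)$ exactly when $M\models\varphi(\bar m)$. Lemma~\ref{lem:cyclic}, now applied to $B$, gives $b=cu$ and $h(a)=cv$; put $t_i=vr_i$. If $s$ names $m_1$ in $b$, then $bs=h(a)r_1$, and (P) allows us to choose $c,u,v$ with $us=vr_1$.
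\end{proof}

\begin{Def} An element $m\in V_\lambda$ is {\em rigid} if, for every $b\in B$, the formula $y_s=y_t$ belongs to $g(b)$ whenever $s$ and $t$ both name $m$ in $b$. The set of rigid elements is denoted by $R$.
\end{Def}

Suppose that $m\in R$ and $h(a_m)=h(a_{m'})$. Apply Lemma~\ref{lem:name} to $(m,m')$. Both $t_1$ and $t_2$ name $m$, and so $m=m'$. Consequently
\begin{equation}\label{eq:small} |R|\leq|B|.\end{equation}

Rigid elements can be used as parameters, in the following sense.

\begin{Lem}\label{lem:models} For each $b\in B$ there is an $L$-structure $N_b$, containing $R$ and a family $(y_s)_{s\in S}$ of type $g(b)$, such that the following hold.
\begin{enumerate}
\item For $\bar n$ in $R$ we have $N_b\models\varphi(\bar n)$ if and only if $M\models\varphi(\bar n)$. If $s$ names $m$ in $b$, then $N_b\models\varphi(y_s,\bar n)$ if and only if $M\models\varphi(m,\bar n)$.
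\item If $b=cu$, there is an elementary embedding $N_b\to N_c$ that fixes $R$ pointwise and sends each $y_s$ to $y_{us}$.
\item The type of each element of $N_b$ is realised in a standard structure.
\end{enumerate}
\end{Lem}
\begin{proof} Add the symbols $y_s$ and the elements of $R$ to $L$ as constants. We define a theory $T_b$ in this language. Given a sentence $\varphi(y_{\bar s},\bar n)$, use Lemma~\ref{lem:name} to choose $(c,u,\bar t)$ such that $b=cu$ and each $t_i$ names $n_i$ in $c$. Put the sentence into $T_b$ if $c\models\varphi(u\bar s,\bar t)$.

This does not depend on the choice. Indeed, if $(c',u',\bar t')$ is another, then $cu=c'u'$, so (P) gives $c=ew$ and $c'=ew'$ with $wu=w'u'$. Both $wt_i$ and $w't_i'$ name the rigid element $n_i$ in $e$. Hence $e\models\varphi(wu\bar s,w\bar t)$ if and only if $e\models\varphi(w'u'\bar s,w'\bar t')$, as required.

Any finitely many sentences can be evaluated in a single type $g(c)$, and this type is realised in a standard structure. It follows that $T_b$ is complete and consistent, and contains the Skolem axioms. Let $N_b$ be the substructure generated by the constants in a model of $T_b$. By the Skolem axioms, $N_b$ is itself a model of $T_b$.

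Applying Lemma~\ref{lem:name} to $\bar n$ and to $(m,\bar n)$ gives (1). In particular, distinct elements of $R$ have distinct values in $N_b$, and we identify them with those values.

If $b=cu$, then $\varphi(y_{\bar s},\bar n)\in T_b$ exactly when $\varphi(y_{u\bar s},\bar n)\in T_c$, since a choice made for $c$ also serves for $b$. Every element of $N_b$ is the value of a closed term, so (2) follows.

For (3), consider the value of a term $\tau(y_{\bar s},\bar n)$, and choose $(c,u,\bar t)$ as above. If $(m_s)_{s\in S}$ realises $g(c)$ in a standard structure, then $\tau(m_{u\bar s},m_{\bar t})$ has the required type.
\end{proof}

Each $N_b$ satisfies the axiom of extensionality, because $M$ does. We shall twice use the following consequence of Lemmas~\ref{lem:name} and \ref{lem:models}(2).

\begin{enumerate}
\item[$(*)$] Suppose that $s$ names $m$ in $b$, and let $m'\in V_\lambda$. After passing along an elementary embedding that fixes $R$, and relabelling, we may assume that some $t$ names $m'$ in $b$, and that $(y_s,y_t)$ has the same type in $N_b$ as $(m,m')$ has in $M$.
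\end{enumerate}

\subsection{Sets that gain no new members}

\begin{Def} A set $m\in V_\lambda$ is {\em settled} if $m\subseteq R$ and, whenever $s$ names $m$ in some $b\in B$, every $z$ with $N_b\models z\in y_s$ is one of the elements of $m$.
\end{Def}

\begin{Lem}\label{lem:settled} The set $V_\eta$ is settled. Further, if $m$ is settled, then
\begin{enumerate}
\item $m\in R$, and in every $N_b$ the members of $m$ are exactly its actual elements;
\item every subset of $m$ is settled;
\item the power set $\mathcal{P}(m)$ is settled;
\item if $F\in V_\lambda$ is a function with domain $m$ whose values are settled, then $\bigcup_{n\in m}F(n)$ is settled.
\end{enumerate}
\end{Lem}
\begin{proof} Throughout, we use Lemma~\ref{lem:models}(1) to transfer statements between $M$ and $N_b$.

If $s$ names $n\in V_{\eta+1}$ in $b$, then $y_s=c_n$ in $N_b$. Hence $n$ is rigid, and $n=c_n$ in $N_b$. Suppose that $s$ names $V_\eta$ and $N_b\models z\in y_s$. Then $N_b\models z\in c_{V_\eta}$, so Lemma~\ref{lem:models}(3) gives $z=c_n=n$ for some $n\in V_\eta$. Thus $V_\eta$ is settled.

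(1) If $s$ names $m$ in $b$, the members of $y_s$ in $N_b$ are precisely the elements of $m$. By extensionality $m$ is rigid, and then $y_s=m$ in $N_b$. For arbitrary $b$, embed $N_b$ in some $N_c$ such that $m$ has a name in $c$. As the embedding fixes $R$, the assertion for $N_b$ follows from that for $N_c$.

(2) Let $s$ name $m'\subseteq m$ in $b$. Then $N_b\models y_s\subseteq m$. By (1), any member of $y_s$ is some $n\in m$, and $N_b\models n\in y_s$ gives $n\in m'$.

(3) By (1) and (2), $\mathcal{P}(m)\subseteq R$. Let $s$ name $\mathcal{P}(m)$ in $b$ and let $N_b\models z\in y_s$, so that $N_b\models z\subseteq m$. The set
\[m'=\{n\in m:N_b\models n\in z\}\]
is settled by (2). By (1), $m'$ and $z$ have the same members in $N_b$, whence $z=m'$.

(4) Let $m'$ be the union; clearly $m'\subseteq R$. Let $s$ name $m'$ in $b$ and let $N_b\models z\in y_s$. By $(*)$ we may assume that $t$ names $F$ in $b$ and that, in $N_b$, the element $y_t$ is a function and $y_s$ is the union of its values. In $N_b$ the domain of $y_t$ is $m$, and $y_t(n)=F(n)$ for each $n\in m$, since $m$, $n$ and $F(n)$ are rigid. By (1) for $m$, we have $N_b\models z\in F(n)$ for some actual $n\in m$. By (1) for $F(n)$, the element $z$ belongs to $F(n)$, and so to $m'$.
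\end{proof}

By \eqref{eq:small} and the choice of $\lambda$, there is a least ordinal $\kappa<\lambda$ such that $V_\kappa$ is not settled.

\begin{Lem}\label{lem:inacc} The ordinal $\kappa$ is an inaccessible cardinal, $\kappa>\eta$ and $V_\kappa\subseteq R$.
\end{Lem}
\begin{proof} All subsets of $V_\eta$ are settled, so $\kappa>\eta\geq\omega$. By Lemma~\ref{lem:settled}(3), $\kappa$ is a limit ordinal. Hence $V_\kappa=\bigcup_{\alpha<\kappa}V_\alpha\subseteq R$.

If $\alpha<\kappa$, then no map $e:V_\alpha\to\kappa$ has unbounded image. For otherwise Lemma~\ref{lem:settled}(4), with $F(n)=V_{e(n)}$, would show that $V_\kappa$ is settled. Since $\alpha\subseteq V_\alpha$, it follows that $\kappa$ is a regular cardinal. Since $\mathcal{P}(\alpha)\subseteq V_{\alpha+1}$, it follows that $2^{|\alpha|}<\kappa$.
\end{proof}

\begin{Lem}\label{lem:tree} The cardinal $\kappa$ is weakly compact.
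\end{Lem}
\begin{proof} Let $T$ be a tree of height $\kappa$ whose levels $T_\alpha$ have size less than $\kappa$. We may take its nodes to be ordinals less than $\kappa$. Each $T_\alpha$ is then a subset of some $V_\beta$ with $\beta<\kappa$, and so is settled. For each $x\in V_\kappa$ choose a node $e(x)$ whose level is the rank of $x$, and put
\[E=\{(x,w):x\in V_\kappa,\ w\leq_Te(x)\}\in V_\lambda.\]
This relation has domain $V_\kappa$, and has the following properties.
\begin{enumerate}
\item[(a)] For each $\alpha<\kappa$: every $x$ in the domain of $E$ and outside $V_\alpha$ is related to some member of $T_\alpha$.
\item[(b)] For each pair $w,w'$ of incomparable nodes: no $x$ is related to both $w$ and $w'$.
\end{enumerate}

As $V_\kappa\subseteq R$ is not settled, there are $b\in B$, a name $s$ for $V_\kappa$ in $b$, and an element $z$ with $N_b\models z\in y_s$ that is not an element of $V_\kappa$. By $(*)$ we may assume that $t$ names $E$ in $b$ and that $y_s$ is the domain of $y_t$ in $N_b$. Each instance of (a) or (b) is a first order statement about $E$ whose other parameters are rigid. By Lemma~\ref{lem:models}(1) it holds of $y_t$ in $N_b$. Let
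\[C=\{w\in T:N_b\models(z,w)\in y_t\}.\]
By (b), $C$ is a chain. If $\alpha<\kappa$, then $N_b\models z\notin V_\alpha$, since $V_\alpha$ is settled. By (a), $z$ is related to a member of $T_\alpha$ in $N_b$, and this is an actual node, since $T_\alpha$ is settled. Thus $C$ meets every level of $T$. In view of Lemma~\ref{lem:inacc}, $\kappa$ is weakly compact.
\end{proof}

Since $\eta$ was arbitrary, Theorem~\ref{thm:cp} is proved. \qed

\section{Monoids with and without covers}\label{sec:ex}

\subsection{A commutative monoid}
Kruml's monoid \cite{kruml,br3} is obtained by imposing \eqref{eq:coface} on generators $d^n_i=a_i$ that do not depend on $n$. If we keep the superscripts, we are free to impose much more.

\begin{Thm}\label{thm:comm} There is a countable commutative monoid $U$ with zero, in which $u^2=0$ for all $u\neq 1$, such that $\Con(U)$ has no $\SF$-precover.
\end{Thm}
\begin{proof} Let $U'$ be the commutative monoid with generators $d^n_i$ and defining relations \eqref{eq:coface}. The {\em weight} of a monomial in the generators is its multiset of superscripts; this is preserved by the relations. A monomial of weight $\{1,\hdots,n\}$ has a unique expression $d^n_{i_n}\cdots d^1_{i_1}$, and we assign to it the number
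\[\delta^n_{i_n}\cdots\delta^1_{i_1}(0)\in[n].\]
Applying a relation changes two neighbouring factors of this expression according to an identity that holds in $\Delta$, and so leaves the number unchanged. The monomial $v^n_i$ is assigned $i$. Hence $v^n_0,\hdots,v^n_n$ are distinct in $U'$.

The elements whose weight contains a repetition form an ideal of $U'$. It contains the square of every non-identity element, and none of the $v^n_i$. The Rees quotient $U$ by this ideal therefore has a proper coface system, and Theorem~\ref{thm:sf} applies.
\end{proof}

Every finitely generated submonoid of $U$ is finite, and so has no proper coface system. Moreover, as $U$ has a zero, the one-element $U$-act is strongly flat and is its own cover. Thus the existence of $\SF$-covers can be tested neither on finitely generated submonoids nor on the one-element act.

\begin{Cor}\label{cor:indep} The following are equivalent:
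\begin{enumerate}
\item every act over every monoid has a $\CP$-cover;
\item every $U$-act has a $\CP$-cover;
\item there is a proper class of weakly compact cardinals.
\end{enumerate}
\end{Cor}
\begin{proof} Over $U$ the class $\SF$ is unbounded, and hence so is $\CP$. Now use Theorem~\ref{thm:cp}.
\end{proof}

Statement (3) fails in any model without inaccessible cardinals, and holds in $V_\kappa$ when $\kappa$ is measurable. If a measurable cardinal is consistent, then (1) and (2) are therefore independent of ZFC.

\subsection{Monoids of embeddings}
Let $\K$ be a set of pairwise non-isomorphic, finite, non-empty structures for a relational language. Let $S(\K)$ consist of all embeddings between members of $\K$, with an identity $1$ and a zero $0$ adjoined. The product $st$ of two embeddings is their composite if the domain of $s$ is the codomain of $t$, and is $0$ otherwise. A structure is {\em locally in $\K$} if it is a directed union of substructures isomorphic to members of $\K$.

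\begin{Lem}\label{lem:K} If the structures locally in $\K$ are of bounded cardinality, then every $S(\K)$-act has an $\SF$-cover.
\end{Lem}
\begin{proof} Suppose that $\sigma$ is a proper coface system in $S(\K)$. For $0\leq i\leq n$ we have
\begin{equation}\label{eq:differ}
d^{n+1}_iv^n_i=v^{n+1}_{i+1}\neq v^{n+1}_i=d^{n+1}_{i+1}v^n_i.
\end{equation}
Hence no vertex is $0$, and so no $\sigma(f)$ is $0$. Suppose that $\sigma(f)=1$, where $f:[m]\to[n]$ omits some $i$. Then $\delta^{n+1}_if=\delta^{n+1}_{i+1}f$ gives $d^{n+1}_i=d^{n+1}_{i+1}$, contrary to \eqref{eq:differ}.

Thus $\sigma$ takes non-identity morphisms to embeddings, and composable pairs of them to composable pairs. Any two morphisms with domain $[0]$ become equal after composition with suitable further morphisms, so the $v^n_i$ with $n\geq 1$ have a common domain. We therefore have $C_0,C_1,\hdots\in\K$ such that $\sigma(f)$ embeds $C_m$ in $C_n$ for every non-identity $f:[m]\to[n]$.

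Form the direct limit of these structures over the finite non-empty subsets of an infinite cardinal $\lambda$, as in Proposition~\ref{prop:up}. It is locally in $\K$ and admits $\lambda$ distinct embeddings of the finite structure $C_0$, so it has size at least $\lambda$. This contradicts the hypothesis, and the result follows from Theorem~\ref{thm:sf}.
\end{proof}

Our first application shows that the bound $\beth_{\mu^+}$ in Theorem~\ref{thm:sf} cannot be lowered. It adapts the usual example, built on the cumulative hierarchy, for the sharpness of Morley's bound \cite{morley}.

\begin{Prop}\label{prop:sharp} Let $\mu$ be an infinite cardinal and let $\gamma<\mu^+$. There is a monoid $S$ with $|S|\leq\mu$ such that every $S$-act has an $\SF$-cover and some indecomposable strongly flat $S$-act has size at least $\beth_\gamma$.
\end{Prop}
\begin{proof} Regard $W=V_{\omega+\gamma}$ as a structure with the relation $\in$ and a unary predicate for each rank. Call a finite non-empty $F\subseteq W$ {\em admissible} if, for any distinct $x,y\in F$ of equal rank, $F$ meets the symmetric difference of $x$ and $y$.

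Every finite non-empty $F\subseteq W$ lies in an admissible set with the same greatest rank $\beta$, by induction on $\beta$. Indeed, for each pair of distinct elements of rank $\beta$, adjoin a member of their symmetric difference. The new elements have rank less than $\beta$, and we apply the inductive hypothesis to the elements of rank less than $\beta$, if there are any.

Let $\K$ represent the isomorphism types of admissible sets and let $S=S(\K)$, so that $|S|\leq\mu$. In a structure locally in $\K$, every element has a rank less than $\omega+\gamma$, its members have smaller rank, and it is determined by its rank and its members. If $\nu$ elements have rank less than $\beta$, then at most $2^\nu$ have rank $\beta$. These structures are therefore of bounded cardinality, and Lemma~\ref{lem:K} applies.

Let $A$ consist of $0$ and all embeddings of members of $\K$ into $W$. Let $S$ act by composition, undefined composites being $0$. Then $A$ is indecomposable, and $|A|\geq\beth_\gamma$ because singletons are admissible. Given $a,a'\in A$, choose an embedding $c:C\to W$ in $A$ whose image contains the images of those of $a,a'$ that are non-zero. Then $a=cu$ and $a'=cv$ for some $u,v\in\id_CS$. The map $w\mapsto cw$ is injective on the right ideal $\id_CS$, so $as=a't$ implies $us=vt$. This proves (P) and, on taking $a=a'$, also (E).
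\end{proof}

By Lemma~\ref{lem:embed}, the act $\Con(S)$ in this example, which has size at most $2^\mu$, has an $\SF$-cover of size at least $\beth_\gamma$. Our second application separates the two boundedness conditions.

\begin{Prop}\label{prop:separate} There is a countable monoid over which every act has an $\SF$-cover, but for which $\CP$ is unbounded. Over this monoid, every act has a $\CP$-cover if and only if there is a proper class of weakly compact cardinals.
\end{Prop}
\begin{proof} Let $\K$ represent the finite non-empty complete graphs with edges coloured by natural numbers and with no monochromatic triangle. Then $S=S(\K)$ is countable. By Theorem~\ref{thm:er}, a structure locally in $\K$ has size at most $2^{\aleph_0}$, so Lemma~\ref{lem:K} applies. Note that two members of $\K$ may be glued along a common substructure, or along the empty set, by giving the new edges distinct unused colours.

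For an infinite cardinal $\lambda$, let $A$ consist of $0$ and all maps $a:C\to\lambda$ with $C\in\K$, the structure $C$ being part of the data. Let $S$ act by composition as before. Then $A$ is indecomposable and $|A|\geq\lambda$. We check (P).

Suppose that $as=a't\neq 0$, where $a$ and $a'$ have domains $C$ and $C'$. Replacing $1$ by the appropriate identity embedding, we may assume that $s:D\to C$ and $t:D\to C'$. Glue $C$ and $C'$ along $D$ to obtain $u:C\to C''$ and $v:C'\to C''$ with $us=vt$. The maps $a$ and $a'$ combine to give $c:C''\to\lambda$ with $cu=a$ and $cv=a'$.

If instead $as=a't=0$, then gluing along the empty set gives a map $c:C''\to\lambda$ and $u,v\in\id_{C''}S$ with $cu=a$ and $cv=a'$; here we take $u=0$ if $a=0$, and $v=0$ if $a'=0$. The only $w\in\id_{C''}S$ with $cw=0$ is $w=0$, so $us=0=vt$.

Hence $\CP$ is unbounded, and the last assertion follows from Theorem~\ref{thm:cp}.
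\end{proof}

Proposition~\ref{prop:separate} shows that coface systems do not detect boundedness of $\CP$, which suggests a further problem.

\begin{qn} Is there a condition on the elements of $S$, as simple as that in Theorem~\ref{thm:sf}(4), which is equivalent to boundedness of $\CP$?
\end{qn}

\begin{thebibliography}{99}

\bibitem{br1} A. Bailey and J. Renshaw, Covers of acts over monoids and pure epimorphisms, {\em Proc. Edinb. Math. Soc.} {\bf 57} (2014); arXiv:1206.3095.

\bibitem{br2} A. Bailey and J. Renshaw, Covers of acts over monoids II, {\em Semigroup Forum} {\bf 87} (2013); arXiv:1207.2637.

\bibitem{br3} A. Bailey and J. Renshaw, A short note on strongly flat covers of acts over monoids, {\em Semigroup Forum} {\bf 93} (2016); arXiv:1310.0742.

\bibitem{bee} L. Bican, R. El Bashir and E. Enochs, All modules have flat covers, {\em Bull. London Math. Soc.} {\bf 33} (2001), 385--390.

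\bibitem{cox} S. Cox, The Flat Cover Conjecture for monoid acts, arXiv:2507.04155.

\bibitem{dg} Y. Dandan and V. Gould, Coherency for monoids and purity for their acts, arXiv preprint, September 2022.

\bibitem{hora} R. Hora, Internal parameterization of hyperconnected quotients, {\em Theory Appl. Categ.} {\bf 42} (2024).

\bibitem{jech} T. Jech, {\em Set Theory}, third edition, Springer, 2003.

\bibitem{kanamori} A. Kanamori, {\em The Higher Infinite}, second edition, Springer, 2003.

\bibitem{kkm} M. Kilp, U. Knauer and A. V. Mikhalev, {\em Monoids, Acts and Categories}, de Gruyter, 2000.

\bibitem{kruml} D. Kruml, On flat covers in varieties, {\em Comment. Math. Univ. Carolin.} {\bf 49} (2008), 19--24.

\bibitem{maclane} S. Mac Lane, {\em Categories for the Working Mathematician}, second edition, Springer, 1998.

\bibitem{morley} M. Morley, Omitting classes of elements, in {\em The Theory of Models}, North-Holland, 1965, 265--273.

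\bibitem{stenstrom} B. Stenstr\"om, Flatness and localization over monoids, {\em Math. Nachr.} {\bf 48} (1971), 315--334.

\end{thebibliography}
\end{document}
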